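\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bD}{\bar{D}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}

\title{Exact Renormalization of Supersymmetric Galilean Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We renormalize ${\cal N}=2$ Supersymmetric Galilean Electrodynamics
in $2+1$ dimensions to all orders in perturbation theory. The model depends on a
gauge coupling $g$ and on a function $\cF$ of a dimensionless gauge-invariant
superfield, and was previously understood at one loop. We integrate out the
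gauge multiplet exactly and find that each $N$-particle sector is a
supersymmetric quantum mechanics with an explicit K\"ahler metric. A single
local counterterm, known in closed form and independent of $N$, makes the
resolvents of all these Hamiltonians ultraviolet finite at every order. The
resulting beta functional is one-loop exact, and its flow can be integrated.
For every $g\neq0$ we find all the fixed points. They form a line of
interacting theories, one of which needs no counterterm at all. The previously
known fixed points, located at $g=0$, turn out to describe free particles.}

\begin{document}
\maketitle

\section{Introduction}

Galilean symmetry changes the nature of quantum corrections. Particles are not
created from the vacuum, and long-range forces act instantaneously. It is then
reasonable to hope that renormalization group (RG) flows, which in relativistic
physics are usually known to a few loops, can be found in closed form. This
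happens for the Schr\"odinger field with a quartic interaction \cite{Bergman},
and the Galilean Wess-Zumino model shows a similar behaviour \cite{Auzzi}.

Gauge theories have proved harder. Galilean Electrodynamics (GED), the null
reduction of Maxwell theory \cite{LeBellac,Santos,Festuccia}, contains a
gauge-invariant scalar which is dimensionless in $2+1$ dimensions. Once matter
is added, the marginal couplings are functions of this scalar. Chapman, Di
Pietro, Grosvenor and Yan computed their one-loop beta functionals, proved that
the electric charge does not run, and found continuous families of fixed
points \cite{Chapman}.

The ${\cal N}=2$ extension, Supersymmetric Galilean Electrodynamics (SGED), was
introduced by Baiguera, Cederle and Penati \cite{BCP} and is reviewed in
\cite{Review}. Its action is
\beq\label{eq:SGED}
S=\frac12\int d^3x\,d^4\theta\;V D^\alpha\bD^2D_\alpha V
+\int d^3x\,d^4\theta\;\bar\Phi\,e^{gV}\Phi\,\cF(\Sigma)\,,
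\qquad \Sigma\equiv\bD_2D_2V\,,
\eeq
where $V$ is the gauge prepotential, $\Phi$ is a chiral superfield of mass $m$,
and $\cF$ is analytic with $\cF(0)=1$. These authors renormalized the model at
one loop and found fixed points only at $g=0$. They asked whether higher loops
produce other fixed points and whether they constrain the form of $\cF$. More
recent work has dealt with the constraint structure of pure GED
\cite{Hernandez}, with solitons of non-relativistic supersymmetric gauge
theories \cite{Kim}, and with the one-loop divergences of supersymmetric
Galilean Yang-Mills theory \cite{Lambert}. To our knowledge, the running of
$\cF$ has not been determined beyond one loop.

In this work we determine it to all orders. The answer is simplest in terms of
\beq\label{eq:Fhat}
\cM(\Sigma)=m-\frac{g}{\sqrt2}\,\Sigma\,,\qquad
\hF(\Sigma)=\sqrt{\frac{\cM(\Sigma)}{m}}\;\cF(\Sigma)\,,\qquad
v=\frac{g}{2\sqrt2\,\pi}\,.
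\eeq
We prove that in every sector of fixed particle number all ultraviolet (UV)
divergences are removed by a shift of the argument of $\hF$. In the scheme
defined by this subtraction, the exact RG flow is
\beq\label{eq:flow}
\hF(\Sigma;\mu)=\frac{\hF\big(\Sigma-v\log(\mu/\mu_0);\mu_0\big)}
{\hF\big(-v\log(\mu/\mu_0);\mu_0\big)}\,,
\eeq
and the fixed points with $g\neq0$ are precisely
\beq\label{eq:fixed}
\cF_*(\Sigma)=\frac{e^{c\,\Sigma}}{\sqrt{1-\frac{g}{\sqrt2\,m}\,\Sigma}}\,,
\qquad c\in\mathbb{R}\,.
\eeq
This answers both questions of \cite{BCP}. Our counterterm reproduces the
one-loop poles computed there, but it corrects the beta functions extracted
from them. We also find that the theories at $g=0$ are free, whereas those in
\eqref{eq:fixed} are not.

These results follow from an exact expression for the $N$-particle
Hamiltonian. Its classical bosonic ancestor is the velocity-dependent
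Lagrangian for point charges in GED, obtained in $3+1$ dimensions in
\cite{Festuccia}. The quantum derivation uses Witten's description of
supersymmetric quantum mechanics by weighted differential forms
\cite{WittenMorse}. It also borrows an idea from harmonic analysis, namely to
keep the differential fixed and put all the interactions in the scalar product
(see, \emph{e.g.}, \cite{AKM}).

We begin in section \ref{sec:review} with our conventions and the known
one-loop results. Section \ref{sec:SQM} defines the regularized theory and puts
it in Hamiltonian form. In section \ref{sec:allorders} we remove the UV
regulators and prove the two main theorems. The RG flow and its fixed points
are the subject of section \ref{sec:RG}, and section \ref{sec:conclusions}
contains some final remarks. The component action is worked out in appendix
\ref{app:components}, and a norm needed in the main proof is computed in
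appendix \ref{app:norm}.

\section{SGED: a short review}
\label{sec:review}

\subsection{Galilean superspace}

We adopt the conventions of \cite{BCP}. Setting $z=x^1+ix^2$,
$\p=\frac12(\p_1-i\p_2)$ and $\Delta=4\p\bp$, the non-vanishing anticommutators
of the spinor derivatives are
\beq\label{eq:Dalg}
\begin{aligned}
\{D_1,\bD_1\}&=-\sqrt2\,i\p_t\,, &\qquad \{D_2,\bD_2\}&=-\sqrt2\,M\,,\\
\{D_1,\bD_2\}&=-2i\p\,, & \{D_2,\bD_1\}&=-2i\bp\,.
\end{aligned}
\eeq
The mass generator $M$ equals $m>0$ on $\Phi$ and vanishes on $V$. We have
$D^2=D_2D_1$, $\bD^2=\bD_1\bD_2$ and $\int d^4\theta=D^2\bD^2$, which equals
$\bD_1D_1\bD_2D_2$ up to total derivatives. Complex conjugation acts on a
bosonic superfield as $(D_\alpha X)^*=-\bD_\alpha X^*$. On the prepotential,
\beq\label{eq:K}
KV\equiv D^\alpha\bD^2D_\alpha V=\big(\{D^2,\bD^2\}-\Delta\big)V\,.
\eeq
Our normalization of the gauge action thus gives the Feynman gauge propagator
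$i\delta^{(4)}(\theta-\theta')/\vec p^{\;2}$ used in \cite{BCP}.

The action is invariant under $V\to V+i(\bar\Xi-\Xi)$, $\Phi\to e^{ig\Xi}\Phi$,
with $\Xi$ chiral and massless. The superfield $\Sigma$ is real, gauge
invariant, and annihilated by $D_2$ and $\bD_2$.

\subsection{One-loop results}

Let $\cF^{(n)}$ be the $n$-th derivative of $\cF$ at the origin. In
\cite{BCP} loop integrals are evaluated by integrating over frequencies first,
and then over momenta in $2-2\varepsilon$ dimensions. Closed matter loops
vanish. The divergent part of the one-loop effective action, given in section
5.4 of that paper, is
\beq\label{eq:BCP}
-\frac{g}{16\pi\varepsilon}\int d^3x\,d^4\theta\;\bar\Phi e^{gV}\Phi
\left(\frac{g}{\cM(\Sigma)}-2\sqrt2\,\cF^{(1)}\right).
\eeq
We will use this expression only as a check.

\section{SGED as supersymmetric quantum mechanics}
\label{sec:SQM}

\subsection{Gauge fixing}

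The Coulomb potential in two dimensions requires an infrared (IR) regulator. We
take space to be a square torus of side $\ell$ and remove the spatially
constant mode of $V$. In order to probe the whole function $\cF$, we allow for
a smooth static external field $\Sigma_0(\vec x)$, which enters the matter
action through $\Sigma\to\Sigma_0+\Sigma$.

A vertical bar will denote evaluation at $\theta^2=\bar\theta^2=0$, where $2$
is the spinor index. By \eqref{eq:Dalg}, a chiral superfield $\Xi$ amounts to a
pair $(\Xi|,D_2\Xi|)$ subject to $\bD_1\Xi|=0$ and $\bD_1D_2\Xi|=-2i\bp\,\Xi|$.
Since $\bp$ is invertible on non-constant modes, $D_2\Xi|$ is arbitrary and
determines $\Xi$. The conditions
\beq\label{eq:gauge}
D_2V|=\bD_2V|=0
\eeq
therefore fix the gauge completely, with a field-independent Faddeev-Popov
determinant. What remains of the gauge multiplet are two real superfields of
$(t,\vec x,\theta^1,\bar\theta^1)$, namely $U=V|$ and $\Sigma|$. We denote the
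latter simply by $\Sigma$.

In this gauge, eqs.~\eqref{eq:Dalg} and \eqref{eq:K} give
\beq\label{eq:KV}
KV|=-\Delta U+[\bD_1,D_1]\Sigma\,,\qquad \bD_2D_2KV|=-\Delta\Sigma\,.
\eeq
Hence, up to terms which drop out of the action,
\beq\label{eq:proj}
\begin{aligned}
\tfrac12\,\bD_2D_2(VKV)|&=D_1\Sigma\,\bD_1\Sigma-U\Delta\Sigma\,,\\
\bD_2D_2\big(\bar\Phi e^{gV}\Phi\,\cF\big)|&=-e^{gU}\cF
\left[\sqrt2\,\cM\,\bar\Phi\Phi+(D_2\Phi)^*D_2\Phi\right]\Big|\,.
\end{aligned}
\eeq
We now set
\beq
D=2^{-1/4}D_1\,,\qquad \bD=2^{-1/4}\bD_1\,,\qquad
\chi_0=\sqrt2\,\Phi|\,,\qquad \chi_1=2^{-1/4}\,i\,D_2\Phi|\,,
\eeq
so that
\beq\label{eq:constraints}
\{D,\bD\}=-i\p_t\,,\qquad \bD\chi_0=0\,,\qquad \bD\chi_1=\bp\chi_0\,.
\eeq
This is the familiar splitting into a chiral and a Fermi multiplet
\cite{WittenPhases}. The action becomes
\beq\label{eq:S1d}
S=\int d^3x\;\bD D\Big[\,2D\Sigma\,\bD\Sigma-\sqrt2\,U\Delta\Sigma
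-e^{gU}\cF\,\big(\cM\,\bar\chi_0\chi_0+2\bar\chi_1\chi_1\big)\Big]\,.
\eeq

\subsection{Regularization}

We regulate spatial momenta by restricting $V$ and the gauge parameter to the
space $E$ of Fourier modes with $0<|\vec k|\le\Lambda$. The matter fields are
not restricted. The real functions in $E$ form a space of finite dimension $n$,
and we write $\langle\cdot,\cdot\rangle$ for the $L^2$ product. The regularized
Coulomb potential is
\beq\label{eq:G}
G_\Lambda(z)=\frac1{\ell^2}\sum_{0<|\vec k|\le\Lambda}
\frac{e^{i\vec k\cdot\vec x}}{\vec k^{\,2}}\,.
\eeq

Frequency integrals also need a prescription, because the gauge propagator is
instantaneous. We define them by adding to the action
\beq\label{eq:Stau}
S_\tau=\tau^2\int d^3x\;\bD D\big[\,DU\;T\,\bD U\,\big]\,,
\eeq
where $T$ is a real positive definite operator on $E$. This term preserves the
supersymmetry associated with $\theta^1,\bar\theta^1$. For $T=\Delta^2$ it is
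local and gauge invariant, since \eqref{eq:KV} expresses $\Delta U$ through
$\Sigma$ and $KV$, and it supplies the gauge propagators with a Pauli-Villars
denominator $1-\tau^2\omega^2$. The limit $\tau\to0$ will turn out to be
independent of $T$ and to possess all four supercharges. As in \cite{BCP},
frequencies are integrated first, which means that $\tau\to0$ is taken before
$\Lambda\to\infty$.

Feynman rules involve only the Taylor coefficients of $\cM$ and $\cF$ at the
origin. To obtain a positive scalar product, we may therefore replace the
argument of these two functions by $\zeta(\Sigma)$. Here $\zeta$ is smooth,
equals the identity on an open interval $I\ni0$, is constant for large positive
and for large negative $\Sigma$, and takes values where $\cM$ and $\cF$ are
positive. The function $\zeta$ will drop out of the results and is left
implicit.

\subsection{Hilbert space and supercharge}

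The regularized theory is an ordinary quantum mechanical system, which we
quantize in appendix \ref{app:components}. Matter bilinears are normal ordered,
which is the operator counterpart of the vanishing of closed matter loops.

The outcome is as follows. An $N$-particle state $\Psi$ is a function of
$\Sigma,U\in E$ and of the positions $z_1,\dots,z_N$. It takes values in the
exterior algebra generated by $d\Sigma$, $dU$ and $d\bar z_i$, and is invariant
under permutations of the particles. A factor $d\bar z_i$ means that the $i$-th
particle is a fermion. The supercharge and the Hamiltonian are
\beq\label{eq:Qfull}
Q=d_\Sigma+d_U+\bp\,,\qquad H_\tau=QQ^\dagger+Q^\dagger Q\,,
\eeq
where from now on $\bp=\sum_id\bar z_i\wedge\p/\p\bar z_i$ when acting on
states. The adjoint refers to the norm
\beq\label{eq:normfull}
\|\Psi\|^2=\int d\Sigma\,dU\,d^{2N}\!x\;
e^{\sqrt2\langle U,\Delta\Sigma\rangle+g\sum_iU(z_i)}\,
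\prod_{i=1}^N\cM_i\,\cF_i\;|\Psi|^2\,.
\eeq
Here $\cM_i$ and $\cF_i$ are evaluated at $\Sigma_0(z_i)+\Sigma(z_i)$. The
pointwise norm $|\Psi|$ is induced by the Hermitian metric
\beq\label{eq:metricfull}
2\langle d\Sigma,d\Sigma\rangle+\tau^2\langle dU,T\,dU\rangle
+\frac12\sum_i\cM_i\,dz_i\,d\bar z_i
\eeq
on the complex span of $\p_\Sigma,\p_U,\p_{\bar z_i}$. In particular,
$d\bar z_i$ has squared norm $2/\cM_i$.

The important feature of this description is that $Q$ contains no couplings.
All of them appear in the norm.

\section{Radiative corrections to all orders}
\label{sec:allorders}

We first derive a formula for the resolvent which exploits this feature. We
then use it twice, to send $\tau\to0$ in section \ref{sec:reduction} and
$\Lambda\to\infty$ in section \ref{sec:renormalization}. All the operators
involved commute with permutations, so that the symmetry of the states can be
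imposed at the end.

\subsection{The resolvent as a projector}

\begin{lem}\label{lem:proj}
Let $Q$ be a closed, densely defined operator with $Q^2=0$ on a Hilbert space
with product $(\cdot,\cdot)_0$. Let $B$ be positive and bounded, with bounded
inverse, and let $H=QQ^\dagger+Q^\dagger Q$, where the adjoint refers to
$(\cdot,B\,\cdot)_0$. For $\lambda>0$, let $P$ and $P_0$ be the projectors on
the graph $\{(Q\beta,\lambda\beta)\}$ which are orthogonal for
$(\cdot,B\,\cdot)_0$ and $(\cdot,\cdot)_0$, respectively. Then
\beq\label{eq:resolvent}
\lambda^2(H+\lambda^2)^{-1}=P_{22}-P_{11}\,.
\eeq
Moreover, if $B=1+b$ with $\|b\|<1$,
\beq\label{eq:series}
P=\sum_{r=0}^\infty(-P_0\,b)^r\,P_0\,B\,.
\eeq
The last formula holds for the two projectors on any closed subspace.
\end{lem}

\noindent
The graph is the range of $A=(Q,\lambda)^T$, so that
$P=A(A^\dagger A)^{-1}A^\dagger$. This is the characteristic matrix of $Q$
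\cite{Stone}. Since $Q^2=0$, the operators $QQ^\dagger$ and $Q^\dagger Q$ are
supported on orthogonal subspaces, and
\beq\label{eq:Pexplicit}
P=\frac1{H+\lambda^2}
\begin{pmatrix}QQ^\dagger&\lambda Q\\ \lambda Q^\dagger&QQ^\dagger+\lambda^2
\end{pmatrix}.
\eeq
This proves \eqref{eq:resolvent}. Next, $P\psi$ is the element of the subspace
which satisfies $P_0B(\psi-P\psi)=0$. This condition reads
$(1+P_0b)P\psi=P_0B\psi$, and \eqref{eq:series} follows. Note that multiplying
$B$ by a positive constant changes neither $H$ nor $P$, so that $\|b\|<1$ can
always be arranged.

\subsection{Integrating out the gauge multiplet}
\label{sec:reduction}

Let $z_{ij}=z_i-z_j$. We define the total field at the position of the $i$-th
particle,
\beq\label{eq:Sigmai}
\Sigma_i=\Sigma_0(z_i)+\frac g{\sqrt2}\sum_{j=1}^NG_\Lambda(z_{ij})\,,
\eeq
where the term $j=i$ is included, and a real symmetric matrix $\cG$ by
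\beq\label{eq:metric}
\sum_{i,j}\cG_{ij}\,dz_id\bar z_j=\sum_i\cM\big(\Sigma_0(z_i)\big)\,dz_id\bar z_i
-\frac{g^2}2\sum_{i<j}G_\Lambda(z_{ij})\,dz_{ij}d\bar z_{ij}\,.
\eeq

\begin{thm}\label{thm:reduction}
Fix $N,\ell,\Lambda$, and let $g$ and $\Sigma_0$ be small enough that all
$\Sigma_i$ take values in $I$. Let $H_N=\bp\bp^\dagger+\bp^\dagger\bp$ act on
$(0,p)$-forms $\alpha$ in the variables $z_1,\dots,z_N$, with norm
\beq\label{eq:norm}
\|\alpha\|^2=\int d^{2N}\!x\;\sqrt{\det\cG}\;\prod_{i=1}^N\hF(\Sigma_i)\;
|\alpha|^2_{\cG}\,,
\eeq
where the Gram matrix of the $d\bar z_i$ is $2\,\cG^{-1}$. Then $H_\tau$ tends
to $H_N$ as $\tau\to0$. More precisely, after the change of variables
\eqref{eq:change}, there is an isometry $J$ such that for all $\lambda>0$
\beq\label{eq:limit}
(H_\tau+\lambda^2)^{-1}\;\longrightarrow\;J\,(H_N+\lambda^2)^{-1}J^\dagger
\eeq
strongly. The same holds for each Taylor coefficient in $g$ and $\Sigma_0$.
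\end{thm}

\noindent
The map $J$ dresses the particles with their gauge field. States orthogonal to
its range are excitations of the regulator, whose energy goes to infinity. We
divide the proof into three steps.

\paragraph{Change of variables.}
For $U\in E$ we have $\langle U,\Delta G_\Lambda(\cdot-z)\rangle=-U(z)$. The
exponent in \eqref{eq:normfull} is therefore
$\sqrt2\langle U,\Delta(\Sigma-\Sigma_*)\rangle$, where
\beq
\Sigma_*=\frac g{\sqrt2}\sum_jG_\Lambda(\cdot-z_j)\;\in E
\eeq
is the solution of the Gauss law. We introduce coordinates $y=(\sigma,u)$ and
one-forms $\vartheta=(\vartheta_\sigma,\vartheta_u)$ by
\beq\label{eq:change}
\Sigma=\Sigma_*+\sqrt\tau\,\sigma\,,\qquad U=\frac u{\sqrt\tau}\,,\qquad
\vartheta_\sigma=d\Sigma-\bp\Sigma_*\,,\qquad \vartheta_u=\tau\,dU\,,
\eeq
where $\bp$ acts on the particle positions. The Jacobian is one, and the
exponent becomes $\cW_0=\sqrt2\langle u,\Delta\sigma\rangle$. As part of the
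change of variables we absorb $e^{\cW_0/2}$ into the wavefunction. The forms
$\vartheta$ are $Q$-closed, so that in the frame $(\vartheta,d\bar z)$
\beq\label{eq:Qtau}
Q=\frac1{\sqrt\tau}\,d_++\bp\,,\qquad
d_\pm\equiv\vartheta^a\wedge\left(\frac{\p}{\p y^a}
\mp\frac12\frac{\p\cW_0}{\p y^a}\right).
\eeq
The metric \eqref{eq:metricfull} becomes
\beq\label{eq:metricnew}
2\big\langle\vartheta_\sigma+\bp\Sigma_*,\vartheta_\sigma+\bp\Sigma_*\big\rangle
+\langle\vartheta_u,T\vartheta_u\rangle+\frac12\sum_i\cM_i\,dz_id\bar z_i\,.
\eeq

Let $(\cdot,\cdot)_0$ be the flat $L^2$ product for which
$(\vartheta,d\bar z)$ is orthonormal. The physical product is
$(\cdot,B_\tau\,\cdot)_0$, with $B_\tau$ a matrix-valued function. It depends
on $\tau$ only through the argument $\Sigma_i+\sqrt\tau\,\sigma(z_i)$ of
$\cM_i$ and $\cF_i$. Thus $B_\tau$ and its inverse are uniformly bounded, and
$B_\tau$ converges pointwise to a matrix $B_0$ which does not depend on $y$. By
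dominated convergence, $B_\tau\to B_0$ strongly.

\paragraph{Limit of the projector.}
The quadratic form $\cW_0$ is non-degenerate, with signature $(n,n)$. For the
flat product, $H_{\rm osc}=\{d_+,d_+^*\}$ is then a sum of $2n$ supersymmetric
oscillators. It has a discrete spectrum and a unique zero mode $\omega_0$,
which is a Gaussian $n$-form \cite{WittenMorse}. In particular the range
$\mathcal R$ of $d_+$ is closed.

The flat Laplacian of $Q$ is $\tau^{-1}H_{\rm osc}+\{\bp,\bp^*\}$. We evaluate
the flat projector \eqref{eq:Pexplicit} on a joint eigenspace of these two
terms. If $H_{\rm osc}=e>0$, it tends to the diagonal matrix with both entries
equal to $d_+d_+^*/e$, which is the projector on $\mathcal R$. If
$H_{\rm osc}=0$, it is independent of $\tau$ and projects on the graph of
$\bp$. The flat projector therefore converges strongly to the one on
\beq
\Gamma=(\mathcal R\oplus\mathcal R)+
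\big\{(\bp\alpha\wedge\omega_0\,,\;\lambda\,\alpha\wedge\omega_0)\big\}\,.
\eeq

After a constant rescaling of $B_\tau$, the series \eqref{eq:series} converges
uniformly in $\tau$, and each term converges strongly. Hence the physical
projector tends to the $B_0$-orthogonal projector on $\Gamma$. The derivatives
of $B_\tau$ with respect to $g$ and to the amplitude of $\Sigma_0$ are also
uniformly bounded and pointwise convergent. The series can thus be
differentiated term by term, and the limit commutes with the Taylor expansion.

Let $\Pi$ be the $B_0$-orthogonal projector on $\mathcal R$. We define
\beq\label{eq:J}
J\alpha=(1-\Pi)(\alpha\wedge\omega_0)\,,\qquad
\|\alpha\|^2\equiv\|J\alpha\|^2_{B_0}
=\min_\beta\|\alpha\wedge\omega_0+d_+\beta\|_{B_0}^2\,.
\eeq
Then $\Gamma$ is the orthogonal sum of $\mathcal R\oplus\mathcal R$ and of the
image under $J\oplus J$ of the graph of $\bp$. The first summand contributes
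$\Pi$ to both $P_{11}$ and $P_{22}$, and cancels in \eqref{eq:resolvent}. The
second gives \eqref{eq:limit}, with $H_N$ defined by the norm \eqref{eq:J}.

\paragraph{The induced norm.}
It remains to identify this norm with \eqref{eq:norm}. Denote by $\cG/2$ the
restriction of the metric \eqref{eq:metricnew} to $\vartheta=0$, at $\tau=0$.
The minimum in \eqref{eq:J} is computed in appendix \ref{app:norm}. Up to a
constant, which we absorb in $\omega_0$, it is
\beq\label{eq:normapp}
\|\alpha\|^2=\int d^{2N}\!x\;\Big(\prod_i\cM_i\cF_i\Big)
\left(\frac{\det\cG}{\prod_i\cM_i}\right)^{1/2}|\alpha|^2_\cG\,,
\eeq
where $\cM_i$ and $\cF_i$ are now evaluated at $\Sigma_i$. By \eqref{eq:Fhat},
this has the form \eqref{eq:norm}. Finally, the mode sum \eqref{eq:G} gives
\beq
\Big\langle\frac{\p\Sigma_*}{\p\bar z_i},\frac{\p\Sigma_*}{\p\bar z_j}\Big\rangle
=\frac{g^2}8\,G_\Lambda(z_{ij})\,,\qquad\text{so that}\qquad
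\cG_{ij}=\cM(\Sigma_i)\,\delta_{ij}+\frac{g^2}2\,G_\Lambda(z_{ij})\,.
\eeq
On the diagonal, the term $-\frac{g^2}{2}G_\Lambda(0)$ contained in
$\cM(\Sigma_i)$ cancels against the second contribution. What is left is
\eqref{eq:metric}, and the theorem is proved.

\vskip 8pt
Each term of \eqref{eq:metric} is pulled back from a Riemann surface by a
holomorphic map, so the metric is K\"ahler. The factor $\sqrt{\det\cG}$
corresponds to the usual identification of spinors with $(0,p)$-forms (see,
\emph{e.g.}, \cite{Ivanov}). Thus $H_N$ is proportional to the square of a
Dirac operator, twisted by a line bundle with metric $\prod_i\hF(\Sigma_i)$.

For $\Sigma_0=0$ the two supercharges not manifestly preserved by
\eqref{eq:Stau} are present in the limit. In fact $\sum_j\cG_{ij}=m$, so that
the adjoint of $Q'=\sum_id\bar z_i\wedge$ is $2/m$ times the contraction with
$\sum_i\p_{\bar z_i}$. It follows that
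\beq
\{Q',Q'^\dagger\}=\frac{2N}m\,,\qquad \{\bp,Q'\}=0\,,\qquad
\{\bp,Q'^\dagger\}=\frac2m\sum_i\frac{\p}{\p\bar z_i}\,.
\eeq
Since the norm is translation invariant, these relations and their adjoints
complete the ${\cal N}=2$ supersymmetry algebra, up to the normalization of
$Q'$.

\subsection{Renormalization of the action}
\label{sec:renormalization}

From now on we call $\cF_B$ the bare function which appears in the action and
in theorem \ref{thm:reduction}. The norm \eqref{eq:norm} contains one explicit
divergence, the self-field $G_\Lambda(0)$ in \eqref{eq:Sigmai}. Comparing the
sum \eqref{eq:G} with an integral, with an error $O(|\vec k|^{-3})$ per cell,
one sees that
\beq\label{eq:kappa}
\kappa_\Lambda\equiv G_\Lambda(0)-\frac1{2\pi}\log\frac\Lambda\mu
\eeq
has a finite limit. We therefore introduce a renormalized function $\cF$, with
$\cF(0)=1$, by
\beq\label{eq:bare}
\hF_B(\Sigma)=Z_\Phi^{-1}\,\hF\Big(\Sigma-v\log\frac\Lambda\mu\Big)\,,\qquad
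Z_\Phi=\hF\Big(-v\log\frac\Lambda\mu\Big)\,,\qquad
\Phi_B=Z_\Phi^{1/2}\,\Phi\,.
\eeq
The hat has the meaning given in \eqref{eq:Fhat}, and $Z_\Phi$ is fixed by
$\cF_B(0)=1$. The parameters $g$ and $m$ are not renormalized.

It is not obvious that this subtraction suffices. As $\Lambda\to\infty$ the
norm becomes singular whenever two particles meet. The Hamiltonian contains two
derivatives of these singularities, and its iteration could call for contact
interactions among any number of particles. The next theorem excludes this.

\begin{thm}\label{thm:finite}
Let $\cF_B$ be given by \eqref{eq:bare}, and expand in powers of $g$ and
$\Sigma_0$ at fixed $\cF$, $m$, $\mu$ and $\ell$. For every $N$, every
$\lambda>0$ and all $1<q<p<\infty$, each coefficient of $(H_N+\lambda^2)^{-1}$
converges as $\Lambda\to\infty$, in the norm of operators from $L^p$ to $L^q$.
In particular, its matrix elements between momentum eigenstates are UV finite
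to all orders.
\end{thm}

\noindent
To prove this, we apply lemma \ref{lem:proj} with $Q=\bp$, and take for
$(\cdot,\cdot)_0$ the product \eqref{eq:norm} at $g=\Sigma_0=0$. The constant
$Z_\Phi^{-N}$ does not affect $H_N$ and can be dropped. The remaining factors
are
\beq\label{eq:renweight}
Z_\Phi\,\hF_B(\Sigma_i)=\hF\Big(\Sigma_0(z_i)+\frac g{\sqrt2}\,\kappa_\Lambda
+\frac g{\sqrt2}\sum_{j\neq i}G_\Lambda(z_{ij})\Big)\,.
\eeq
It follows from \eqref{eq:metric} and \eqref{eq:renweight} that $b=B-1$
vanishes at $g=\Sigma_0=0$. Its Taylor coefficients are matrices whose entries
are $\Lambda$-independent polynomials in $\kappa_\Lambda$, in $\Sigma_0(z_i)$
and in $G_\Lambda(z_{ij})$ with $i\neq j$. No derivative of $G_\Lambda$ occurs.
We now need two facts.
\begin{itemize}
\item The sequence $1/\vec k^{\,2}$ belongs to $\ell^{s}$ for every $s>1$. By
the Hausdorff-Young inequality, $G_\Lambda$ converges in $L^r$ of the torus for
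every $r<\infty$. By H\"older's inequality, every Taylor coefficient of $b$
then converges in $L^r$ of the $N$-particle configuration space, again for
every $r<\infty$.

\item By \eqref{eq:Pexplicit}, $P_0$ is a Fourier multiplier. Its entries are
polynomials of degree at most two in the momenta $k\in\mathbb R^{2N}$, divided
by $k^2/2m+\lambda^2$. Their derivatives of order $j$ are bounded by
$C_j(1+|k|)^{-j}$. The Mikhlin theorem, transferred to the torus, states that
such a multiplier is bounded on $L^{s}$ for all $1<s<\infty$ \cite{Grafakos}.
\end{itemize}
According to \eqref{eq:series}, any Taylor coefficient of $P$ is a finite sum
of products of $P_0$'s and of Taylor coefficients $b_1,\dots,b_J$ of $b$.
Choose $r$ so large that $1/p+J/r\le1/q$. Multiplication by one $b_a$ raises
the inverse Lebesgue exponent by $1/r$, while $P_0$ preserves it. The norm of
the product, as an operator from $L^p$ to $L^q$, is therefore at most
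\beq
C\,\|b_1\|_{L^r}\cdots\|b_J\|_{L^r}\,,
\eeq
with $C$ independent of $\Lambda$. Since the product is multilinear in the
$b_a$, and these converge in $L^r$, it converges in norm. The theorem now
follows from \eqref{eq:resolvent}.

\vskip 8pt
The same estimates apply at complex energy $\mathcal E=-\lambda^2$ away from
the free spectrum, because the multiplier then obeys the same bounds outside a
finite set of momenta. The levels which originate from a given free level are
determined by the traces of $\oint d\mathcal E\,\mathcal E^j(H_N-\mathcal
E)^{-1}$ around it. At each order the residue contains a projector on finitely
many plane waves. These traces are thus finite sums of matrix elements of the
type just considered, and they are UV finite as well.

The subtraction \eqref{eq:bare} is also necessary. For $N=1$, set
$h=\hF_B(\Sigma_0+gG_\Lambda(0)/\sqrt2)$ and absorb $\sqrt h$ into the
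wavefunction. The norm becomes independent of $\Lambda$, and the supercharge
turns into $\bp-\frac12\bp\log h$. The particle moves in a magnetic field
proportional to $\Delta\log h$, which is observable. This field is finite for
all $\Sigma_0$ only if $\log\hF_B(\Sigma+gG_\Lambda(0)/\sqrt2)$ is finite up to
an additive constant. Hence \eqref{eq:bare} is unique, up to finite
redefinitions of $\cF$.

\section{The exact RG flow}
\label{sec:RG}

\subsection{Beta functions}

Equation \eqref{eq:bare} can be rewritten as
\beq
\hF(\Sigma;\mu)=\frac{\hF_B\big(\Sigma+v\log(\Lambda/\mu)\big)}
{\hF_B\big(v\log(\Lambda/\mu)\big)}\,,
\eeq
which implies the flow \eqref{eq:flow}. Differentiating at fixed bare
couplings, we find $\mu\p_\mu\hF=-v\,(\hF'-\hF'(0)\hF)$. In terms of the
original function, the beta functional and the anomalous dimension
$\gamma_\Phi=\frac12\,d\log Z_\Phi/d\log\mu$ are
\begin{align}
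\beta_\cF&=-\frac g{2\sqrt2\,\pi}\Big(\cF'-\cF^{(1)}\cF\Big)
+\frac{g^2}{8\pi}\left(\frac1{\cM}-\frac1m\right)\cF\,,\label{eq:beta}\\
\gamma_\Phi&=\frac{g\,\cF^{(1)}}{4\sqrt2\,\pi}-\frac{g^2}{16\pi m}\,,
\label{eq:gamma}
\end{align}
together with $\beta_g=\beta_m=0$. These expressions hold to all orders in the
scheme \eqref{eq:bare}.

The flow is linear in the couplings $c_j$ defined by
$\log\hF=\sum_{j\ge1}c_j\Sigma^j/j!$, namely
\beq\label{eq:chain}
\mu\frac{dc_j}{d\mu}=-v\,c_{j+1}\,,\qquad \gamma_\Phi=\frac12\,v\,c_1\,.
\eeq
For any $k$, the theories with $c_j=0$ for $j>k$ form a family which is closed
under renormalization. SGED can therefore be renormalized with finitely many
couplings. The minimally coupled model also lies on a simple trajectory. If
$\cF=1$ at the scale $\mu_0$, then
\beq
\cF(\Sigma;\mu)=\left(\frac{1-g\Sigma/\sqrt2\,m'}{1-g\Sigma/\sqrt2\,m}
\right)^{1/2},\qquad m'=m+\frac{g^2}{4\pi}\log\frac\mu{\mu_0}\,.
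\eeq

\subsection{Comparison with the one-loop computation}

By theorem \ref{thm:reduction}, the self-field shifts the argument of $\hF$ by
$gG_\Lambda(0)/\sqrt2$. To first order in $G_\Lambda(0)$, this amounts to
\beq
\cF\;\to\;\cF+\frac{g\,G_\Lambda(0)}{\sqrt2}
\left(\cF'-\frac{g\,\cF}{2\sqrt2\,\cM}\right).
\eeq
In dimensional regularization the UV pole of $G_\Lambda(0)$ is
$1/4\pi\varepsilon$. The one-loop divergence is then
\beq\label{eq:oneloop}
-\frac g{16\pi\varepsilon}\int d^3x\,d^4\theta\;\bar\Phi e^{gV}\Phi
\left(\frac{g\,\cF(\Sigma)}{\cM(\Sigma)}-2\sqrt2\,\cF'(\Sigma)\right).
\eeq
Setting $\cF(\Sigma)\to1$ and $\cF'(\Sigma)\to\cF^{(1)}$ we recover
\eqref{eq:BCP}, with both coefficients and the full dependence on $\cM$. Since
\eqref{eq:BCP} was obtained from supergraphs, in another gauge and with another
regulator, this is a non-trivial check. In particular it confirms the power
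$1/2$ in \eqref{eq:Fhat}.

Our beta functions nevertheless differ from those in section 5.5 of
\cite{BCP}, which are proportional to $g^{n+2}/\cF^{(n)}$ and have no zeros at
$g\neq0$. There are two reasons. First, \eqref{eq:BCP} evaluates the vertices
coming from $\cF$ at $\Sigma=0$, whereas \eqref{eq:oneloop} keeps their
dependence on the background. Second, the passage from poles to beta functions
has to include the scaling $g_B=\mu^\varepsilon g$. For example, at $\cF=1$ the
counterterms of \cite{BCP} are
\beq
\cF_B^{(n)}=\mu^{n\varepsilon}\Big(\cF^{(n)}+\frac{a_n}\varepsilon\Big)\,,
\qquad a_n=\frac{n!\,g^{n+2}}{16\pi m\,(\sqrt2\,m)^n}\,.
\eeq
They give $\beta_{\cF^{(n)}}=(g\p_g-n)\,a_n=2a_n$, in agreement with
\eqref{eq:beta}.

\subsection{Fixed points}

As in \cite{Chapman,BCP}, we call fixed point a theory in which all the beta
functions vanish.

\begin{thm}\label{thm:fixed}
For $g\neq0$, the fixed points of the all-order flow are exactly the functions
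\eqref{eq:fixed}. They are interacting and have $\gamma_\Phi=vc/2$. For $c=0$
no counterterm is needed. For $g=0$ every $\cF$ is a fixed point, but in the
absence of external fields $H_N$ is the free Hamiltonian for all $N$.
\end{thm}

\noindent
For $g\neq0$, the right-hand side of \eqref{eq:chain} vanishes if and only if
$c_j=0$ for all $j\ge2$. This means $\hF=e^{c\Sigma}$, which is
\eqref{eq:fixed}. Equation \eqref{eq:bare} then gives $\cF_B=\cF$ and
$Z_\Phi=(\mu/\Lambda)^{vc}$, which is trivial for $c=0$.

To see that these theories interact, set $\Sigma_0=0$ and $N=2$, and let
$Z=(z_1+z_2)/2$. After removing the cutoff, the metric \eqref{eq:metric} is
\beq\label{eq:twobody}
2m\,dZd\bar Z+\frac12\big(m-g^2G(z_{12})\big)\,dz_{12}d\bar z_{12}\,,\qquad
G(z)=\frac1{2\pi}\log\frac\ell{|z|}+\text{const}+O\Big(\frac{|z|^2}{\ell^2}\Big).
\eeq
The relative motion takes place on a curved surface, since $\log(m-g^2G)$ is
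not harmonic. For $g=0$, instead, we have $\cG_{ij}=m\,\delta_{ij}$ and
$\Sigma_i=0$, so that \eqref{eq:norm} is the free norm whatever $\cF$ is. In
this case matter does not source $\Sigma$, and the couplings to $\Sigma$
transmit no force. This completes the proof.

\vskip 8pt
The modulus $c$ has a simple meaning. At distances small compared with $\ell$,
the weight in \eqref{eq:norm} is
\beq
\prod_i\hF(\Sigma_i)\;\propto\;\prod_{i<j}|z_{ij}|^{2\nu}\,,\qquad
\nu=-vc=-2\gamma_\Phi\,.
\eeq
Absorbing it into the wavefunction attaches an Aharonov-Bohm flux of magnitude
$2\pi|\nu|$ to each particle, although the action has no Chern-Simons term. In
the limit $g\to0$ at fixed $\nu$ the metric becomes flat, and one obtains
supersymmetric anyons of the kind studied in \cite{Leblanc}.

Equation \eqref{eq:twobody} also shows the limits of these statements. At a
fixed point the Hamiltonian is independent of $\mu$, but for $g\neq0$ it still
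depends logarithmically on the IR scale $\ell$, as expected for charged states
in two dimensions. Furthermore, the relative metric degenerates at
$|z_{12}|\sim\ell\,e^{-2\pi m/g^2}$. This distance is invisible in
perturbation theory, but it prevents us from sending $\Lambda\to\infty$ at
fixed $g\neq0$ while keeping the norm positive. This is why theorem
\ref{thm:finite} is a statement about each order separately.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the infinitely many marginal couplings of SGED renormalize
in a simple way. Each particle feels its own Coulomb field, and this shifts the
argument of $\sqrt{\cM}\,\cF$. No other divergence appears in the $N$-particle
resolvents at any order. Supersymmetry is essential to the proof, because it
allows all the interactions to be moved into the scalar product, where they are
only logarithmically singular. The RG flow is known in closed form, and its
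interacting fixed points make up a two-dimensional family labelled by $g$ and
$c$.

Our theorems concern the $N$-particle dynamics at finite volume, in a static
background $\Sigma_0$. We have not studied the renormalization of composite
operators, nor the action of the conformal generators on charged states, which
is sensitive to the IR regulator.

Several extensions seem within reach. One could add further matter species and
a superpotential, and so combine the present results with those of
\cite{Auzzi}. In bosonic GED, the derivative terms in the one-loop beta
functionals of \cite{Chapman} suggest the same self-field shift, but an
independent contact interaction has to be controlled as well. Finally, it would
be valuable to know whether the Coulomb branch of the non-Abelian theory of
\cite{Lambert} admits a similar reduction to quantum mechanics.

\appendix

\section{Action in components and quantization}
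\label{app:components}

Here we derive eqs.~\eqref{eq:Qfull}--\eqref{eq:metricfull}. Let $X^a$ denote
the $2n$ real modes of $(\Sigma,U)$. The sum of \eqref{eq:S1d} and
\eqref{eq:Stau} has the form
\beq
\int dt\;\bD D\Big[\gamma_{ab}\,DX^a\bD X^b-\cW(X)
-\sum_{s=0,1}\bar\chi_sB_s(X)\chi_s\Big]\,,\qquad
\bD\chi_0=0\,,\quad\bD\chi_1=q\chi_0\,,
\eeq
where spatial integrals are understood in the bilinears, and
\beq\label{eq:data}
\begin{gathered}
\gamma=2\oplus\tau^2T\,,\qquad \cW=\sqrt2\langle U,\Delta\Sigma\rangle\,,
\qquad q=\p/\p\bar z\,,\\
B_0\equiv e^{w_0}=e^{gU}\cF\cM\,,\qquad B_1\equiv e^{w_1}=2e^{gU}\cF\,.
\end{gathered}
\eeq
In this appendix $B_0$ and $B_1$ denote only these two multiplication
operators. We use the same symbol for a superfield and its lowest component,
and define
\beq
\eta=DX\,,\qquad\bar\eta=-\bD X\,,\qquad f=\tfrac12[\bD,D]X\,,\qquad
\rho_s=D\chi_s\,.
\eeq
The conjugate relations are $\bD\bar\chi_0=-\bar\rho_0$,
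$\bD\bar\chi_1=\bar\rho_1$, $D\bar\chi_0=0$ and $D\bar\chi_1=\bar\chi_0q^*$,
where $q^*$ is the $L^2$ adjoint of $q$. For any function $h(X)$ we have
\beq
[h]\equiv\bD Dh=\big(f^a-\tfrac i2\dot X^a\big)\p_ah
-\bar\eta^a\eta^b\,\p_a\p_bh\,.
\eeq
The Leibniz rule gives, up to a total time derivative,
\begin{align}
L={}&\gamma_{ab}\Big(\tfrac14\dot X^a\dot X^b+f^af^b+i\bar\eta^a\dot\eta^b\Big)
-[\cW]-\bar\chi_0\,q^*B_1q\,\chi_0\nonumber\\
&+\sum_s\Big(i\bar\chi_sB_s\dot\chi_s-\bar\chi_s[B_s]\chi_s+\bar\rho_sB_s\rho_s
+\bar\rho_s\,\eta^a\p_aB_s\,\chi_s+\bar\chi_s\,\bar\eta^a\p_aB_s\,\rho_s\Big)
\nonumber\\
&+\Big(\bar\chi_1B_1q\,\rho_0+\bar\chi_1\,\eta^a\p_aB_1\,q\,\chi_0
+\text{h.c.}\Big)\,.
\end{align}
We introduce canonical fields $a_s=e^{w_s/2}\chi_s$, together with
\beq
\hat q=e^{w_1/2}\,q\,e^{-w_0/2}\,,\qquad \hat Q=\bar a_1\hat q\,a_0\,,\qquad
\hat\cW=\cW+\sum_s\bar a_sw_sa_s\,.
\eeq
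Eliminating the auxiliary fields $\rho_s$ and $f$, we obtain
\begin{align}
L={}&\gamma_{ab}\Big(\tfrac14\dot X^a\dot X^b+i\bar\eta^a\dot\eta^b\Big)
+i\sum_s\bar a_s\dot a_s-\tfrac14\gamma^{ab}\p_a\hat\cW\,\p_b\hat\cW
+\bar\eta^a\eta^b\p_a\p_b\hat\cW\nonumber\\
&-\bar a_0\hat q^*\hat q\,a_0-\bar a_1\hat q\hat q^*a_1
-2\big(\eta^a\p_a\hat Q+\text{h.c.}\big)\,,\label{eq:Lcomp}
\end{align}
where the derivatives are taken at fixed $a_s$.

Upon quantization $\{\eta^a,\bar\eta^b\}=\gamma^{ab}$, while $a_0$ and $a_1$
annihilate bosons and fermions, respectively. The bilinears in $\hat Q$ and
$\hat\cW$ are normal ordered. The charge which generates the action of $\bD$ on
the components is
\beq\label{eq:Qcomp}
Q=-\bar\eta^a\big(\p_a-\tfrac12\p_a\hat\cW\big)+\hat Q
=e^{\hat\cW/2}\big(-\bar\eta^a\p_a+\bar a_1q\,a_0\big)\,e^{-\hat\cW/2}\,.
\eeq
It is nilpotent and has no further ordering ambiguity. Using
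$[\p_a\hat\cW,\hat Q]=2\p_a\hat Q$, one finds
\begin{align}
\{Q,Q^\dagger\}={}&\gamma^{ab}\Big(-\p_a\p_b+\tfrac14\p_a\hat\cW\,\p_b\hat\cW\Big)
-\tfrac12[\bar\eta^a,\eta^b]\,\p_a\p_b\hat\cW\nonumber\\
&+\bar a_0\hat q^*\hat q\,a_0+\bar a_1\hat q\hat q^*a_1
+2\big(\eta^a\p_a\hat Q+\text{h.c.}\big)\,.
\end{align}
This is the Hamiltonian of \eqref{eq:Lcomp}, with the ordering required by the
supersymmetry algebra.

We represent $-\bar\eta^a$ as $dX^a\wedge$, and a fermion at $z_i$ by a factor
$d\bar z_i$. The last bracket in \eqref{eq:Qcomp} is then $d_X+\bp$. Writing
the states as $e^{\hat\cW/2}\Psi$ gives \eqref{eq:Qfull}, and moves
$e^{\hat\cW}$ into the norm. This operator equals $e^{\cW}$, times $B_0(z_i)$
for each boson and $B_1(z_i)=(2/\cM_i)B_0(z_i)$ for each fermion. Inserting
\eqref{eq:data}, we arrive at \eqref{eq:normfull} and \eqref{eq:metricfull}.

\section{Norm of the dressed states}
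\label{app:norm}

In this appendix we prove \eqref{eq:normapp}. Since $d_+$ does not act on the
particle positions, the minimum in \eqref{eq:J} can be taken at fixed $z_i$.
The metric \eqref{eq:metricnew} is then a constant Hermitian matrix, and
$\prod_i\cM_i\cF_i$ is an overall factor. The closedness of the range of $d_+$
and its $L^2$ cohomology do not depend on the choice of a constant metric. The
cohomology is spanned by $\omega_0$, which has degree $n$.

\paragraph{Factorization.}
Let $Y$ be the span of the one-forms $\vartheta$, and $k$ their Gram matrix.
Let $\xi_i$ be the component of $d\bar z_i$ orthogonal to $Y$. By the block
inversion formula, the Gram matrix of the $\xi_i$ is the inverse of the metric
restricted to $\vartheta=0$, that is $2\,\cG^{-1}$.

Replacing $d\bar z_i$ with $\xi_i$ in $\alpha\wedge\omega_0$ changes it by
terms containing $\vartheta^{a_1}\wedge\dots\wedge\vartheta^{a_j}\wedge\omega_0$
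with $j\ge1$. Such forms are $d_+$-closed and have degree larger than $n$.
Hence they are exact and do not affect the minimum. The exterior algebra is the
orthogonal tensor product of those generated by $\xi$ and by $\vartheta$, so
that
\beq\label{eq:factor}
\min_\beta\int dy\,|\alpha\wedge\omega_0+d_+\beta|^2
=|\alpha|^2_\cG\,\|\omega\|_k^2\,.
\eeq
Here $\omega$ is the representative of the class of $\omega_0$ which is
harmonic for $k$, \emph{i.e.}, orthogonal to the range of $d_+$.

\paragraph{Norm of the harmonic form.}
We identify $\vartheta^a$ with $dy^a$, and define an antilinear Hodge star by
\beq
\beta'\wedge\star\beta=(\beta,\beta')_k\;\vartheta^1\wedge\dots\wedge\vartheta^{2n}\,.
\eeq
In a $k$-orthonormal frame one sees that
$|{\star\beta}|_k=\sqrt{\det k}\;|\beta|_k$, and that $\beta\wedge\beta'$ is a
non-zero constant multiple of $(\star\beta,\beta')_k$ times the top form, for
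forms of complementary degrees. Integration by parts gives
\beq\label{eq:parts}
\int d_+\beta\wedge\beta'=\pm\int\beta\wedge d_-\beta'\,.
\eeq
As $\omega$ is orthogonal to the range of $d_+$, this implies
$d_-{\star\omega}=0$. As $d_+\omega=0$, it also implies that $\star\omega$ is
orthogonal to the range of $d_-$. Thus $\star\omega$ is harmonic for $d_-$.

The reflection $R:u\to-u$ reverses the sign of $\cW_0$. It is an isometry,
because $k$ does not mix $\vartheta_\sigma$ with $\vartheta_u$. Therefore
$R^*\omega$ is also harmonic for $d_-$, and has the same norm as $\omega$. The
harmonic form is unique up to a factor, so $\star\omega=a\,R^*\omega$, and
comparing norms gives $|a|=\sqrt{\det k}$. It follows that
\beq\label{eq:omeganorm}
\|\omega\|_k^2=\int\omega\wedge\star\omega
=\sqrt{\det k}\;\Big|\int\omega\wedge R^*\omega\Big|
=\sqrt{\det k}\;\Big|\int\omega_0\wedge R^*\omega_0\Big|\,.
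\eeq
In the last step we used that, by \eqref{eq:parts}, the integral depends only
on the cohomology classes. The last factor is a constant independent of $k$,
and it is non-zero because $\omega\neq0$.

\paragraph{The determinant.}
The shift of $\vartheta_\sigma$ by $\bp\Sigma_*$ is unimodular, so the matrix
\eqref{eq:metricnew} has determinant $2^n\det T\prod_i(\cM_i/2)$. The matrix
$k$ is the $\vartheta\vartheta$ block of its inverse. Jacobi's identity for
complementary minors then gives
\beq
\det k=\frac{\det(\cG/2)}{2^n\det T\,\prod_i(\cM_i/2)}
=\frac1{2^n\det T}\;\frac{\det\cG}{\prod_i\cM_i}\,.
\eeq
Together with \eqref{eq:factor} and \eqref{eq:omeganorm}, this proves
\eqref{eq:normapp}. The regulator $T$ enters only through an overall constant.

\end{document}
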